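\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\bg}{{\bar\gamma}}

\begin{document}

\title[Lift complements in Seifert-fibered spaces]{Hyperbolicity and sharp volume bounds for lift complements in Seifert-fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $M$ be a Seifert-fibered space over a hyperbolic $2$-orbifold $\OO$, and let $\bg\subset M$ be a link lying over closed geodesics, which may be repeated, multiply covered or pass through cone points. We determine when the complement of $\bg$ is hyperbolic, and prove that its volume is then at least $2v_8|\chi(\OO)|$, where $v_8$ is the volume of the regular ideal octahedron. This bound is attained over every orientable punctured surface.

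\section{Introduction}

The tangent lines of a closed geodesic on a hyperbolic surface $\Sigma$ form a knot in $PT^1(\Sigma)$, its canonical lift. Foulon and Hasselblatt \cite{FH} showed that this knot is hyperbolic when the geodesic fills $\Sigma$. Cremaschi and Rodr\'iguez-Migueles extended the result to all lifts and all Seifert fibrations. We write $M_\bg$ for the exterior of a link $\bg\subset M$, and $v_3,v_8$ for the volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem}[Cremaschi--Rodr\'iguez-Migueles, \cite{CRM}]\label{old}
Let $M$ be an orientable Seifert-fibered space over a hyperbolic $2$-orbifold $\OO$, and let $\gamma$ be a filling geodesic multi-curve that avoids the cone points. If $\bg\subset M$ projects onto $\gamma$, injectively except for $i(\gamma,\gamma)$ double points, then $M_\bg$ is hyperbolic, of volume less than $8v_3\,i(\gamma,\gamma)$.
\end{theorem}

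A version for curves in minimal position on a surface, under an acylindricity hypothesis, is recorded in \cite{CRY}. Fenley, Pinsky and Shannon \cite{FPS} treat periodic orbits of Anosov flows, and Hui \cite{Hui} classifies the hyperbolic geodesic links in the flat $3$-torus.

These results do not say how much hyperbolic volume the filling condition forces. The lower bounds of \cite{RM,CRM} count classes of arcs in pairs of pants, and gain nothing from a pair of pants with at most three classes. Those of \cite{CRY} concern special families of links and have constants depending on the surface. Those of \cite{IK} require long Dehn filling slopes.

We prove the sharp quantitative form of Theorem \ref{old}, and remove its hypotheses on the projection. We work with \emph{taut} links (Definition \ref{taut}). They include every link transverse to the fibers whose components run along closed geodesics. An \emph{empty strip} is a vertical strip in the universal cover that joins two strands of the link and meets no other. The main theorem is the following.

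\begin{theorem}\label{main}
Let $\bg$ be a taut link in an orientable Seifert-fibered space $M$ over a hyperbolic $2$-orbifold $\OO$. Then $M_\bg$ is hyperbolic if and only if $\bg$ is filling and has no empty strip. In that case
$$\Vol(M_\bg)\ \geq\ 2v_8\,|\chi(\OO)|.$$
\end{theorem}

Over the thrice-punctured sphere, the inequality also follows from Yoshida's theorem on manifolds with four cusps \cite{Yo}. It is matched by an upper bound with the same constant. Call $\bg$ \emph{generic} if, as in Theorem \ref{old}, its projection $\gamma$ avoids the cone points and is injective except for double points.

\begin{theorem}\label{upper}
If $\bg$ is taut, generic and filling, then $M_\bg$ is hyperbolic and
$$2v_8\,|\chi(\OO)|\ \leq\ \Vol(M_\bg)\ \leq\ 2v_8\,i(\gamma,\gamma).$$
Equality holds on the right exactly when all regions of $\OO\setminus\gamma$ are once-punctured disks, and then it holds on the left too. If $\OO$ is orientable and there are at least two regions, then $2v_8\,i(\gamma,\gamma)$ is the supremum of the volumes over all generic lifts of $\gamma$ to $M$.
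\end{theorem}

Here $2v_8=7.32\ldots$, while $8v_3=8.11\ldots$. The upper bound is the easy half: it comes from the octahedral decomposition that Costantino and Thurston found for shadows \cite[Proposition 3.33]{CT}. Together the two bounds determine the least possible volume.

\begin{corollary}\label{least}
Let $\Sigma$ be an orientable hyperbolic surface of genus $g$ with $n$ punctures, and let $M$ be an orientable circle bundle over $\Sigma$. Let $v$ be the least volume of a hyperbolic link in $M$ that is transverse to the fibers and lies over closed geodesics. Then
$$v=2v_8(2g-2+n)\quad\text{if }n\geq1,\qquad 2v_8(2g-2)\leq v<2v_8(2g-1)\quad\text{if }n=0.$$
The same holds if one allows only canonical lifts of multi-curves to $PT^1(\Sigma)$.
\end{corollary}

To prove the lower bound we cut $M$ repeatedly along tori and annuli that \emph{contain} strands of the link, and turn each cut into a mirror. By a theorem of Agol, Storm and Thurston \cite{AST}, an incompressible cut does not increase volume. That theorem is applied once in \cite{RM,CRM}, and is combined with repeated reflection in \cite{Ad}. The difficulty here is that a triangle of $\gamma$ can make a vertical annulus compressible after reflection, and compressing it entangles the remaining strands with the mirrors. We control this with the Kurosh subgroup theorem and a relative form of the freeness theorem of \cite{CRM}.

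\medskip
\noindent\textbf{Outline:} Section \ref{prelim} introduces taut links. Section \ref{hyp} proves the hyperbolicity criterion. Section \ref{vol} proves the volume bounds and Corollary \ref{least}.

\section{Seifert-fibered spaces and taut links}\label{prelim}

We refer to \cite{He} for standard $3$-manifold topology. Hyperbolic always means complete and of finite volume, and $X|S$ denotes $X$ cut along $S$.

Let $p:M\to\OO$ be a compact connected orientable Seifert-fibered space with $\chi(\OO)<0$. The orbifold $\OO$ need not be orientable, and its singular points are cone points. We fix a hyperbolic metric on its interior and call its boundary circles \emph{cusps} or \emph{punctures}. The interior of $M$ is covered by $\HH\times\R$, with the fibers lifting to vertical lines. For a non-empty link $\bg\subset M$, let $\gamma=p(\bg)$ and let $\widetilde\gamma\subset\HH\times\R$ be the preimage of $\bg$.

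\begin{definition}\label{taut}
The link $\bg$ is \emph{taut} if:
\begin{enumerate}
\item each component of $\widetilde\gamma$ projects diffeomorphically onto a properly embedded \emph{line} in $\HH$, and is preserved by a deck transformation acting hyperbolically on $\HH$;
\item two distinct lines have different pairs of endpoints, and meet at most once and transversally.
\end{enumerate}
Several components may lie over the same line. A taut link is \emph{filling} if the two fixed points of every hyperbolic element of $\pi_1(\OO)$ are separated by some line. For a line $\ell$, the components of $\widetilde\gamma$ in $\ell\times\R$ cut this plane into strips. A strip is \emph{empty} if its interior misses $\widetilde\gamma$.
\end{definition}

Besides lifts of geodesics, this covers lifts of primitive, non-peripheral, pairwise non-homotopic curves in minimal position on an orientable surface \cite{FHS}.

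A generic filling link has no empty strip. Indeed, each of its strips is a full period of the fiber, so it is pierced above every line that crosses $\ell$.

By Selberg's lemma and \cite{Sc}, $\OO$ has a finite cover by an orientable surface $\Sigma$ in which every line projects to a simple closed curve. Pulling back $M$ gives a cover of the same degree by an oriented circle bundle. This changes neither the conditions of Definition \ref{taut} nor the hyperbolicity of $M_\bg$, and it multiplies volume and Euler characteristic by the same number. So in proving Theorem \ref{main} we may assume:
\begin{equation}\tag{$*$}
\text{$\OO=\Sigma$ is an orientable surface, and $\gamma$ is a union of simple closed curves.}
\end{equation}

\begin{definition}
A \emph{taut system} in a compact orientable surface $Q$ is a finite family of properly embedded arcs in general position whose lifts to the universal cover meet pairwise at most once. A \emph{lift} of it to $Q\times\Sone$ consists of pairwise disjoint sections, one over each arc.

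Let $\sigma$ be a union of disjoint non-contractible simple closed curves, transverse to a family $\alpha$ of arcs or curves. It is \emph{taut for} $\alpha$ if, in the universal cover, each component over $\sigma$ meets each lifted member of $\alpha$ at most once.
\end{definition}

\begin{lemma}\label{bigon}
Let $\alpha$ be a locally finite family of properly embedded arcs or curves in an orientable surface, whose lifts meet pairwise at most once and transversally. Any $\sigma$ as above can be made taut for $\alpha$ by an isotopy that avoids the members of $\alpha$ disjoint from $\sigma$.
\end{lemma}

\begin{proof}
If $\sigma$ is not taut, it forms an embedded bigon with a member of $\alpha$. Take an innermost one. Every arc of $\alpha$ inside it runs from one side to the other. Hence pushing $\sigma$ across it lowers the number of intersections by two, and avoids the members disjoint from $\sigma$.
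\end{proof}

\begin{lemma}\label{torus}
Let $t$ be a lift of a taut system, or a taut link satisfying $(*)$. Let $T$ be the torus over a curve that is taut for the projection of $t$, or is one of its closed curves. Then $T\setminus t$ is incompressible in the complement of $t$.
\end{lemma}

\begin{proof}
Let $D$ be a disk missing $t$ with $\partial D\subset T$. As $T$ is $\pi_1$-injective, $\partial D$ bounds a disk $D'\subset T$, which contains no component of $t$. Lift the sphere $D\cup D'$ to the universal cover. Each lifted strand meets it an even number of times and at most once. So $D'$ misses $t$.
\end{proof}

\section{Hyperbolicity of taut link complements}\label{hyp}

We begin with a relative form of the freeness theorem of \cite{CRM}. The search for a boundary triangle is an argument familiar from circular planar graphs \cite{CIM}.

\begin{lemma}\label{free}
Let $E$ be a compact annulus and $\sigma$ one of its boundary circles. Let $t$ be a lift of a taut system in $E$ in which no arc has both ends on $\sigma$. Then
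$$\pi_1\big((E\times\Sone)\setminus t\big)=\pi_1\big((\sigma\times\Sone)\setminus t\big)*\langle m_1\rangle*\dots*\langle m_r\rangle,$$
where the $m_j$ have infinite order and are meridians of the strands over the arcs that miss $\sigma$.
\end{lemma}

\begin{proof}
Induct on the number of arcs plus the number of crossings. If an arc cuts off a half-disk meeting no other arc, its strand is boundary-parallel and contributes a free factor generated by its meridian. Assume there is no such arc. If there is no crossing either, all arcs are spanning and $t$ is a product.

Otherwise, work in the universal cover of $E$. A \emph{triangle} is a disk bounded by a boundary segment, its base, and two subarcs issuing from a crossing, its sides. Call it \emph{good} if at least one side has no crossing in its interior. Good triangles exist. If a non-spanning arc has a crossing, its first crossing gives one, inside the half-disk it cuts off. If not, the first crossing on any crossed arc gives one.

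Take a good triangle $\Delta$ that is minimal for inclusion. If a side were crossed, the arc crossing it nearest to the base would have to end on the base, giving a smaller good triangle. So both sides are uncrossed. An arc inside $\Delta$ with a crossing would also give a smaller good triangle, and uncrossed arcs inside $\Delta$ would give a half-disk meeting no other arc. Hence $\Delta$ meets no other arc, and it embeds in $E$.

Take a collar of $\partial E$ that contains $\Delta$ and no other crossing. Over it $t$ is a braid, hence a product. Removing the collar removes one crossing and does not change the groups in the statement.
\end{proof}

\begin{theorem}\label{criterion}
The exterior of a taut link $\bg$ is hyperbolic if and only if $\bg$ is filling and has no empty strip.
\end{theorem}

\begin{proof}
Assume $(*)$. For a primitive $g\in\pi_1(\Sigma)$, let $\Sigma_g=\HH/\langle g\rangle$, and let $t$ be the preimage of $\bg$ in the corresponding cover $\Sigma_g\times\Sone$. Choose $N_g\subset\Sigma_g$ as follows:
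\begin{enumerate}
\item if $g$ is parabolic, a horocycle missing all lines;
\item if $g$ is hyperbolic and preserves no line, a core circle made taut by Lemma \ref{bigon};
\item if $g$ preserves a line $\ell$, a thin annulus around $\ell/\langle g\rangle$.
\end{enumerate}
In each case the frontier of $N_g$ is taut.

Suppose $\bg$ is not filling. Then for some hyperbolic $g$ the frontier of $N_g$ misses all lines, and a torus above it gives a non-peripheral $\Z^2$ in $\pi_1(M_\bg)$. Suppose there is an empty strip. It covers an incompressible annulus in $M_\bg$, which is essential because the strip joins two different components of $\widetilde\gamma$. In either case $M_\bg$ is not hyperbolic.

Now assume both conditions. The manifold $M_\bg$ is irreducible, since $M$ is and no component of $\bg$ is contractible. Its fundamental group surjects onto $\pi_1(\Sigma)$, so it is not virtually abelian. By Thurston's hyperbolization theorem \cite{Th82}, it remains to show that every subgroup $H\cong\Z^2$ is peripheral. The image of $H$ in $\pi_1(\Sigma)$ lies in some $\langle g\rangle$, so $H$ lifts to $(\Sigma_g\times\Sone)\setminus t$.

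There $H$ is carried by a singular torus lying over a compact annulus around $N_g$. On each side of $N_g$, perturb the strands so that they lie over a taut system, moving strands over a common arc to disjoint parallel arcs. By Lemma \ref{free}, the group over this annulus is the free product of $\pi_1((N_g\times\Sone)\setminus t)$ and a free group. So $H$ is conjugate into the first factor.

\smallskip\noindent\textbf{Case 1.} This factor is a cusp group of $M$, so $H$ is peripheral.

\smallskip\noindent\textbf{Case 2.} Since $\bg$ fills, this factor is the group of a punctured torus. It is free, a contradiction.

\smallskip\noindent\textbf{Case 3.} Here $(N_g\times\Sone)\setminus t\cong(F\times[-1,1])\setminus(c\times\{0\})$, where $F$ is a torus with at least one puncture and $c$ is a union of disjoint essential simple closed curves. No two of these curves are parallel in $F$, because there is no empty strip.

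The image of $H$ in $\pi_1(F)$ is cyclic. In the corresponding cover of $F$, a plane or an annulus, the preimage of $c$ contains at most one circle. So $H$ is carried by the product of $[-1,1]$ with a compact disk or annulus, with some disjoint level arcs and at most one level core circle removed. Each arc is parallel to the top through a vertical disk and adds a free factor $\Z$. Hence the circle is present, and $H$ is conjugate into its peripheral subgroup.
\end{proof}

\section{Volume bounds for $M_\bg$}\label{vol}

For a compact orientable $3$-manifold $X$ whose boundary is a union of tori, put $\nu(X)=v_3\|X\|$, where $\|X\|$ is the simplicial volume. We use the following facts \cite[Chapter 6]{Th}, \cite{So}. If $X$ is hyperbolic, then $\nu(X)=\Vol(X)$. The invariant $\nu$ vanishes on graph manifolds, is multiplicative under finite covers, and is additive along spheres and incompressible tori. It does not increase when boundary tori are glued together or Dehn filled.

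\subsection{Mirrored tangles}

Incompressible surfaces will be two-sided, properly embedded and without sphere or disk components. Write $D(X|S)$ for the double of $X|S$ along the two copies of $S$. The geometric input is \cite[Theorem 9.1]{AST}.

\begin{theorem*}[Agol--Storm--Thurston]
If $X$ is hyperbolic and $S\subset X$ is incompressible, then $\nu(D(X|S))\leq2\Vol(X)$.
\end{theorem*}

\begin{lemma}\label{ast}
For any $X$ as above, hyperbolic or not, and any incompressible $S\subset X$, we have $\nu(D(X|S))\leq2\nu(X)$.
\end{lemma}

\begin{proof}
If $X$ is reducible, innermost disk surgery gives an essential sphere missing $S$. Cutting along it and capping off changes neither side. So assume $X$ is irreducible. Isotope $S$ to meet the JSJ tori minimally. It then meets each JSJ piece $X_j$ in an incompressible surface $S_j$, and $D(X|S)$ is obtained from the manifolds $D(X_j|S_j)$ by gluing tori. If $X_j$ is hyperbolic, the theorem applies. If $X_j$ is Seifert-fibered, then $S_j$ is vertical or horizontal apart from boundary-parallel annuli, so $\nu(D(X_j|S_j))=0$.
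\end{proof}

\begin{definition}
Let $Q$ be a compact oriented surface whose boundary circles are labelled \emph{cusps} or \emph{mirrors}, with at least one mirror in each component. A \emph{mirrored tangle} $(V,L)$ in $V=Q\times\Sone$ consists of the following.
\begin{enumerate}
\item Finitely many disjoint circles in the tori over the mirrors, called \emph{corners}, each isotopic in $\partial V$ to a fiber. They divide these tori into \emph{faces}, and each corner lies in two different faces.
\item A compact $1$-manifold $L\subset V$. Each component is either a \emph{strand}, a properly embedded arc with ends in the interiors of faces, or a \emph{mark}, an arc or circle properly embedded in a face.
\end{enumerate}
We require that every annular face contain a mark that is a spanning arc, and every torus face a mark that is non-contractible and not isotopic to a fiber.
\end{definition}

The corners need not be fibers. They may wind arbitrarily among the ends of the strands.

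Regard $V$ as an orbifold, with reflections in the faces and right angles at the corners. If there are $f$ faces, reflecting in all of them gives a manifold cover $\widehat V$ with deck group $(\Z/2)^f$. The preimage $\widehat L$ of $L$ is a link. Define
$$\nu(V,L)=2^{-f}\,\nu(\widehat V_{\widehat L}).$$
Any other finite manifold cover gives the same number after dividing by its degree. So $\nu(V,L)$ is additive over components and multiplicative under finite covers of $Q$. Deleting strands or marks is a Dehn filling, and does not increase it.

\begin{definition}
A \emph{wall} for a strand $a$ is a properly embedded annulus $A\subset V$ that contains $a$ as a spanning arc, is transverse to the rest of $L$, and is not boundary-parallel. Its boundary circles must lie in the interiors of faces and be isotopic in $\partial V$ to fibers.

Let $K$ be a union of components of $L$ containing $a$. A \emph{$K$-reducing disk} for $A$ is an embedded disk $D\subset V\setminus K$ such that:
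\begin{enumerate}
\item $D\cap A$ is either $\partial D$, or an arc of $\partial D$ whose complementary arc lies in the interior of one face;
\item $D\cap A$ cuts off from $A\setminus a$ a disk $D'$ that meets $K$.
\end{enumerate}
\end{definition}

A wall is isotopic to the vertical annulus over an essential arc of $Q$. In particular, none of its spanning arcs is homotopic into $\partial V$ relative to its ends. Cutting along it gives a mirrored tangle $(V,L)|A$ with four more corners. The two copies of $A$ are new faces, and the copies of $a$ are their marks.

If $D$ is a reducing disk, then $D\cup D'$, together with a disk in a face when $D\cap A$ is an arc, bounds a ball. Pushing $A$ across this ball replaces $D'$ by $D$, and lowers the number of points of $A\cap(K\setminus a)$.

\begin{lemma}\label{cut}
If a wall $A$ has no $L$-reducing disk, then $\nu((V,L)|A)\leq\nu(V,L)$, and each component of $(V|A)\setminus L$ is $\pi_1$-injective in $V\setminus L$.
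\end{lemma}

\begin{proof}
The second assertion holds because $A\setminus L$ is incompressible in $V\setminus L$. For the first, let $S$ be the preimage of $A$ in $X=\widehat V_{\widehat L}$. The double $D(X|S)$ is the link exterior in a manifold cover of $(V,L)|A$ of degree $2^{f+1}$. By Lemma \ref{ast} it suffices to show that $S$ is incompressible.

If not, the equivariant loop theorem \cite{MY,JR} gives a compressing disk that is equal to or disjoint from each of its translates. If it lies in the fixed surface of a reflection, push it off. Every reflection whose fixed surface meets the disk now acts on it as a reflection, and there are at most two of these because they commute. So the disk is cut into one, two or four congruent pieces. Regard one piece as a disk $D\subset V\setminus L$.

If $D\cap A$ is an arc, it is homotopic across $D$ into $\partial V$, so it is not spanning. This excludes four pieces, since the ends of the arc would then lie in different faces. As $D\cap A$ misses $a$, it cuts off a disk $D'$ from $A\setminus a$. The disk $D'$ meets $L$, since the boundary of the compressing disk is essential in $S$. So $D$ is $L$-reducing, a contradiction.
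\end{proof}

\subsection{The last pieces}

The cutting process will end in the pieces treated by the next lemma. The geometric structures used in its proof correspond to the spiral circle patterns of Schramm \cite{Sch}.

\begin{lemma}\label{piece}
Let $Q$ be a disk, or an annulus with one cusp and one mirror. Every mirrored tangle over $Q$ with $k$ corners satisfies
$$\nu(V,L)\geq\frac{v_8}{2}\big(k-4\chi(Q)\big).$$
\end{lemma}

\begin{proof}
We may assume that the right side is positive. Delete all of $L$ except one spanning mark in each face, and collapse each of these marks to an ideal vertex. Each corner splits into two edges, each face becomes an ideal quadrilateral, and every vertex has valence four. So the torus over the mirror is $\R^2/\Gamma$ with its square tiling, for a subgroup $\Gamma\leq\Z^2$ of index $k$. A corner consists of two adjacent sides of a square, so we may take the fiber to be $(1,-1)\in\Gamma$.

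For $x,y\in(-\frac\pi2,\frac\pi2)$, inscribe in the unit circle a quadrilateral whose east, north, west and south sides subtend the angles $\frac\pi2+x$, $\frac\pi2+y$, $\frac\pi2-x$, $\frac\pi2-y$. In the upper half-space, the ideal pyramid with these four vertices and apex $\infty$ has dihedral angles $\frac\pi4\pm\frac x2$ and $\frac\pi4\pm\frac y2$ along its base. By \cite[Chapter 7]{Th} its volume is $w(x)+w(y)$, where
$$w(x)=\Lambda\Big(\frac\pi4+\frac x2\Big)+\Lambda\Big(\frac\pi4-\frac x2\Big)$$
and $\Lambda$ is the Lobachevsky function. The function $w$ is even and concave, with $w(0)=v_8/4$ and $w(\pi/2)=0$. Hence
\begin{equation}\label{concave}
w(x)\geq\frac{v_8}{4}\Big(1-\frac{2|x|}{\pi}\Big).
\end{equation}

Place one copy of this pyramid on each of the $k$ squares, gluing east sides to west sides and north sides to south sides. The dihedral angles at each base edge add up to $\pi/2$. The quadrilaterals define a similarity structure on the torus, so the pyramids close up around the vertical edges. At each mark the horospherical cross-section is a Euclidean rectangle, so the reflected structure is complete there.

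If $Q$ is an annulus, take $x=y=0$. The structure is then complete at the apex too, and $\nu=kv_8/2$.

If $Q$ is a disk, let $(m,n)\in\Gamma$ be the meridian of $V$. It forms a basis of $\Gamma$ with $(1,-1)$, so $|m|+|n|\geq|m+n|=k>4$. Put $\phi(x)=\log\tan(\frac\pi4+\frac x2)$, an odd increasing bijection onto $\R$. Comparing opposite sides of the quadrilateral shows that the logarithmic holonomies of $(1,0)$ and $(0,1)$ are $\phi(x)-iy$ and $\phi(y)+ix$. By \cite[Chapter 4]{Th}, completing at the apex gives a non-singular structure on the solid torus $V$ if
$$m\phi(x)+n\phi(y)=0,\qquad nx-my=2\pi.$$
Set $x=\phi^{-1}(n\lambda)$ and $y=-\phi^{-1}(m\lambda)$, which solves the first equation. As $\lambda$ runs from $0$ to $\infty$, the quantity $nx-my=|n||x|+|m||y|$ runs from $0$ to $(|m|+|n|)\pi/2>2\pi$. So some $\lambda>0$ solves the second. Since $(|n|-|m|)(|x|-|y|)\geq0$,
$$k(|x|+|y|)\leq(|m|+|n|)(|x|+|y|)\leq2(|n||x|+|m||y|)=4\pi.$$
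By \eqref{concave}, the volume $k(w(x)+w(y))$ is at least $\frac{v_8}{2}(k-4)$.
\end{proof}

\subsection{Cutting along a family of strands}

Walls without reducing disks need not be vertical. The next lemma lets us recognise the pieces they leave.

\begin{lemma}\label{product}
Let $R$ be a torus or an annulus, and let $s$ be a finite union of disjoint properly embedded arcs in $W=R\times[0,1]$ that miss $\partial R\times[0,1]$. Let $s_0$ be the union of those that meet $R\times\{0\}$, and let $P=\pi_1((R\times\{0\})\setminus s)$. Suppose there is an injective homomorphism
$$\pi_1(W\setminus s)\longrightarrow P*\langle m_1\rangle*\dots*\langle m_r\rangle,\qquad\langle m_j\rangle\cong\Z,$$
which is the identity on $P$. Suppose it sends each meridian, up to conjugacy and inversion, to some $m_j$ or to a loop in $P$ around a puncture. Then $(W,s_0)\cong(R,J)\times[0,1]$ for a finite set $J\subset R$.
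\end{lemma}

\begin{proof}
By the Kurosh subgroup theorem, $\pi_1(W\setminus s)=P*G$, and each meridian is conjugate within this group into $P$ or into $G$.

Suppose that the meridian of an arc not in $s_0$ is conjugate into $P$. Non-trivial elements of free factors are conjugate only if they are conjugate within one factor. So this meridian is conjugate in $\pi_1(W\setminus s)$ to a puncture loop, that is, to a meridian of an arc $b\subset s_0$. Then the meridian of $b$ is trivial in $\pi_1(W\setminus b)$. This is impossible: in the contractible universal cover of $W$, it links a lift of $b$ once.

Filling in the arcs outside $s_0$ therefore gives $\pi_1(W\setminus s_0)=P*G'$. Filling in $s_0$ as well gives $\pi_1(W)=\pi_1(R)*G'$, so $G'=1$. Thus the punctured bottom carries the fundamental group of the exterior of $s_0$ isomorphically. This exterior is irreducible, so it is a product over the punctured bottom by \cite[Theorem 10.2]{He}. The tubes around $s_0$ and the annuli $\partial R\times[0,1]$ are collars of the boundary circles of the punctured bottom, so they can be taken vertical.
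\end{proof}

We come to the main step.

\begin{lemma}\label{round}
Consider a mirrored tangle over $Q$ with $k$ corners, whose strands form a lift $t$ of a taut system $\alpha$. Let $h_1,\dots,h_n$ be disjoint arcs of $\alpha$, each joining two different mirrors. Let $Z$ be a regular neighbourhood of the union of these arcs and all the mirrors, and let $C$ be the closure of $Q\setminus Z$. Suppose that no component of $C$ is a disk and that $\sigma=Z\cap C$ is taut for $\alpha$.

Then there is a mirrored tangle over $C$, with mirrors $\sigma$, with $k+4n$ corners and with strands $t\cap(C\times\Sone)$, whose invariant $\nu$ is at most that of the given one.
\end{lemma}

\begin{proof}
Put $T=\sigma\times\Sone$. We cut along $n$ walls in turn, all disjoint from $C\times\Sone$. At each stage, let $(V,L)$ be the current mirrored tangle and $Y$ the closure of $V\setminus(C\times\Sone)$. We maintain a set $K\subset Y$ of strands, one for each cut still to be made, and a family $\mathcal B$ of disjoint properly embedded annuli in $Y$ with boundary circles isotopic to fibers. They will satisfy:
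\begin{enumerate}
\item[(a)] For each $a\subset K$ there is a \emph{neck} $B_a\in\mathcal B$. Its boundary lies on $T$, and it meets $K$ in one transverse point, which is on $a$. Every other member of $\mathcal B$ is a \emph{gate}: it misses $K$ and runs from $T$ to the interior of a face.
\item[(b)] Each component $W$ of $Y|\mathcal B$, called a \emph{block}, is a product $(W,K\cap W)\cong(R,J)\times[0,1]$, with $R$ a torus or an annulus. The bottom consists of necks and parts of $T$, the sides are gates, and the top lies in $\partial V$.
\item[(c)] The two sides of each neck lie in different blocks.
\end{enumerate}
At the start, $K$ consists of the strands over the $h_j$, the necks are vertical annuli over arcs of $Z$ dual to the $h_j$, and there are no gates. Condition (c) holds because each $h_j$ joins different mirrors.

Fix a strand $a\subset K$. Call a wall for $a$ \emph{admissible} if it lies in $Y\setminus T$ and meets $\mathcal B$ exactly in a core circle $c$ of $B_a$, transversally.

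Admissible walls exist. In a torus or an annulus, two isotopic essential circles through a point are isotopic relative to that point. So each of the two blocks adjacent to $B_a$ contains an annulus that follows $a$ from $c$ to a circle in a face. The blocks are different, so the union of these annuli is embedded. Both of its sides are joined to the $\pi_1$-injective tori $T$ by the halves of $B_a$, so it does not cut off a solid torus and is not boundary-parallel. In particular, no strand of $K$ is homotopic into $\partial V$.

Choose an admissible wall $A$ for $a$ that meets $K\setminus a$ in the fewest points.

\medskip\noindent\textbf{Claim 1:} $A$ has no $K$-reducing disk in $Y\setminus T$.

\smallskip\noindent\emph{Proof of Claim:} Suppose it has one, and choose such a disk $D$ meeting $\mathcal B$ in the fewest components. A circle of intersection is contractible in $V\setminus K$. Fibers and meridians are not, so the circle bounds a disk in $\mathcal B\setminus K$, and surgery along an innermost such disk removes it. An arc in a gate has both ends on the boundary circle that lies in a face. Surgery along an outermost half-disk of the gate removes it without changing $D\cap A$.

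Any remaining arc lies in a half of $B_a$ and has both ends on $c$. Take an outermost one $\delta$, parallel to an arc $\epsilon\subset c$. In $D$, the arc $\delta$ is parallel to a subarc $\delta'$ of $D\cap A$. The loop $\delta'\cup\epsilon$ is contractible in $V$, hence in $A$, so it has intersection number zero with $a$. Since $\delta'$ misses $a$ and $c$ crosses $a$ once, $\epsilon$ misses $a$. Surgery along the half-disk between $\delta$ and $\epsilon$ therefore gives two disks missing $K$, and at least one of them is $K$-reducing.

Hence $D$ misses $\mathcal B$. The disk $D'\subset A\setminus a$ that it cuts off misses $c$, since $c$ meets $a$. Replacing $D'$ by $D$ gives an admissible wall with fewer intersections, a contradiction.\hfill$\square$

\medskip\noindent\textbf{Claim 2:} After moving $A$ and $\mathcal B$ by an isotopy of $V$ that preserves the faces and fixes $K\cup(C\times\Sone)$, the wall $A$ has no $L$-reducing disk.

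\smallskip\noindent\emph{Proof of Claim:} Choose the isotopy so that $A$ meets $L\setminus a$ in the fewest points. Conditions (a)--(c), admissibility and Claim 1 are preserved. Suppose $D$ is $L$-reducing. By Lemma \ref{torus}, $T\setminus L$ is incompressible in the original tangle complement, hence in the current one. So we may assume that $D$ misses $T$. By Claim 1, the disk $D'$ misses $K$. The ball between $D$ and $D'$ cannot contain a component of $T$ or a whole strand of $K$, so it misses $K\cup(C\times\Sone)$. Pushing $A$ across it contradicts minimality.\hfill$\square$

\medskip
Cut along $A$. By Lemma \ref{cut}, $\nu$ does not increase. The two halves of $B_a$ become gates. Remove $a$ from $K$, and replace each other $b\subset K$ by its piece that crosses $B_b$. The remaining pieces of $b$ stay in $L$ but leave $K$. Conditions (a) and (c) persist.

To check (b), let $W=R\times[0,1]$ be an old block met by $A$, and let $W'$ be a component of $W|A$. Then $W'\cong R'\times[0,1]$, where $R'$ is a component of $R$ with the interior of $B_a$ removed. Let $s$ be the union of all pieces of the old $K\setminus a$ in $W'$. By Claim 1, $\pi_1(W'\setminus s)$ injects into the group of $W$ minus the old $K$, which is $\pi_1(R\setminus J)$. If $R$ is an annulus, this is the free product of $\pi_1(R'\setminus J)$ with cyclic groups generated by loops around the other punctures. If $R$ is a torus, lift $W'$ to the infinite cyclic cover of $W$, and use a long compact annulus in place of $R$. In both cases Lemma \ref{product} gives (b).

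After $n$ cuts there are $k+4n$ corners and no necks. Each component $W$ of $Y$ is now a union of blocks glued along gates, so it is a collar $T_1\times[0,1]$ of a component $T_1=\sigma_1\times\Sone$ of $T$. Let $s$ be the intersection of $W$ with \emph{all} the strands of $L$. By Lemmas \ref{torus} and \ref{cut}, $\pi_1(W\setminus s)$ injects into $\pi_1((Q\times\Sone)\setminus t)$.

Lift $W$ to the cover of $Q\times\Sone$ determined by $\sigma_1$. There it lies over a compact annulus $E$ that has $\sigma_1$ as a boundary circle. Since $\sigma_1$ is taut, no arc in $E$ has both ends on $\sigma_1$. The injection above factors through the group computed in Lemma \ref{free}, so Lemma \ref{product} applies to $(W,s)$. Thus, once the strands missing $C\times\Sone$ are deleted, all the collars are products. Collapsing them gives the required mirrored tangle.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

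Say that a taut system in a connected surface $Q$, with ends on the mirrors, \emph{fills} if the following holds. For every non-trivial $g\in\pi_1(Q)$ not conjugate into a cusp, some lifted arc separates $g^{-j}z$ from $g^jz$ for all large $j$, where $z$ is a base point in the universal cover.

\begin{proposition}\label{induction}
Let $\alpha_0$ be a filling taut system in a connected surface $Q_0$ that has a mirror and is not a disk. Let $Q\to Q_0$ be a finite cover. Every mirrored tangle over $Q$ with $k$ corners, whose strands form a lift of the preimage of $\alpha_0$, satisfies
$$\nu(V,L)\geq\frac{v_8}{2}\big(k-4\chi(Q)\big).$$
\end{proposition}

\begin{proof}
Both sides are additive over components and multiplicative under covers. So we may assume $Q$ is connected and replace it by any finite cover. Induct on the rank of $\pi_1(Q_0)$.

\smallskip\noindent\textbf{Case 1:} The rank is one. Then $Q$ is an annulus. If it has a cusp, apply Lemma \ref{piece}. Otherwise the filling condition gives a spanning arc. Delete all strands but the one over this arc. It has a wall, constructed as in a block above. A wall meeting the marks in the fewest points has no $L$-reducing disk, and cutting along it gives a mirrored tangle over a disk with $k+4$ corners. Lemmas \ref{cut} and \ref{piece} give $\nu\geq kv_8/2$.

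\smallskip\noindent\textbf{Case 2:} The rank is at least two. The filling condition gives an arc $h$ of $\alpha_0$ that does not cut off a disk. Let $Z_0$ be a regular neighbourhood of $h$ and the mirrors, and let $C_0$ be the closure of its complement. The components of $C_0\cong Q_0|h$ have smaller rank and are not disks.

By Lemma \ref{bigon} we may take $Z_0\cap C_0$ taut for $\alpha_0$. In the universal cover, each lifted arc then meets each component over $C_0$ in at most one subarc. Hence $\alpha_0\cap C_0$ is a filling taut system in each component of $C_0$.

Suppose both ends of $h$ lie on one mirror $\beta$. Then $h$ determines a double coset $\langle\beta\rangle g\langle\beta\rangle$ with $g\notin\langle\beta\rangle$. Cyclic subgroups of free groups are separable, so in some finite quotient $g$ is not a power of $\beta$. In the associated regular cover every lift of $h$ joins two different mirrors. We may therefore assume this in $Q$.

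Apply Lemma \ref{round} to the $n$ lifts of $h$ and the preimage $C$ of $C_0$, and apply the inductive hypothesis to the components of $C$. Since $\chi(C)=\chi(Q)+n$,
$$\nu(V,L)\geq\frac{v_8}{2}\big(k+4n-4\chi(C)\big)=\frac{v_8}{2}\big(k-4\chi(Q)\big).$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{criterion}, it remains to show that $\nu(M_\bg)\geq2v_8|\chi(\OO)|$ for every filling taut link. Assume $(*)$. Let $\gamma_0$ be a maximal family of pairwise disjoint curves of $\gamma$, and put $Q=\Sigma|\gamma_0$, with the new boundary circles as mirrors. Each component of $Q$ has a mirror and is not a disk.

Cutting $M$ along $p^{-1}(\gamma_0)$ gives a mirrored tangle $(V,L)$ over $Q$ without corners. Its marks are the copies of the components of $\bg$ lying over $\gamma_0$. By maximality, every other component is cut into arcs. Lemmas \ref{torus} and \ref{ast} give $\nu(M_\bg)\geq\nu(V,L)$.

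Keep one strand over each arc of $\gamma\cap Q$, and perturb the strands so that their projections are in general position. These projections form a taut system. It fills each component of $Q$, because $\bg$ is filling and each line meets each component of the preimage of $Q$ in a connected set. Proposition \ref{induction} with $k=0$ gives $\nu(M_\bg)\geq-2v_8\chi(Q)=2v_8|\chi(\Sigma)|$.
\end{proof}

\subsection{The upper bound and sharpness}

\begin{proof}[Proof of Theorem \ref{upper}]
A generic filling link has no empty strip, so hyperbolicity and the left inequality follow from Theorem \ref{main}.

The complementary regions of the lines in $\HH$ are simply connected, and their stabilisers contain no hyperbolic element. So each region of $\OO\setminus\gamma$ is a once-punctured disk, or a disk $F$ with at most one cone point. Let $n_F$ be the order of that point, with $n_F=1$ if there is none. The $4$-valent graph $\gamma$ has $2\,i(\gamma,\gamma)$ edges, and hence
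\begin{equation}\label{euler}
i(\gamma,\gamma)=|\chi(\OO)|+\sum_F\frac1{n_F}.
\end{equation}

Obtain $N$ from $M_\bg$ by drilling one fiber over each $F$, the singular one if there is one. The annulus over an edge of $\gamma$, cut along $\bg$, is an ideal quadrilateral. Its four sides are the arcs into which $\bg$ divides the two end fibers. Coning each quadrilateral to the cusps on its two sides decomposes $N$ into $2\,i(\gamma,\gamma)$ ideal octahedra, as in \cite{CT}.

An edge in a fiber has valence four, because $\gamma$ is $4$-valent. An edge running to a cone vertex has valence four as in the proof of Lemma \ref{piece}. So regular ideal octahedra, whose dihedral angles are $\pi/2$, glue up to a hyperbolic structure. It is complete because their symmetric horospherical sections match. Thus $\Vol(N)=2v_8\,i(\gamma,\gamma)$.

Volume strictly decreases under Dehn filling \cite[Theorem 6.5.6]{Th}. This gives the right inequality, with equality exactly when no fiber was drilled. In that case \eqref{euler} shows that the two bounds coincide.

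Finally, suppose $\OO$ is orientable and there are at least two regions. In the drilled base, choose an integral relative $1$-cycle whose boundary has non-zero total weight on every boundary circle. The powers of the vertical Dehn twist along this cycle carry $\bg$ to other lifts of $\gamma$. Their exteriors are Dehn fillings of $N$ along slopes that all tend to infinity. By Thurston's Dehn surgery theorem, their volumes tend to $\Vol(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
The lower bounds are Theorem \ref{main}.

If $n\geq1$, cut $\Sigma$ into an ideal polygon with $2|\chi(\Sigma)|+2$ sides, and divide this into $|\chi(\Sigma)|$ quadrilaterals. Make them regular and glue them so that the midpoints of the sides match. The segments joining opposite midpoints form a geodesic multi-curve whose regions are all once-punctured disks. It has $2g-2+n$ double points.

If $n=0$, do this for the once-punctured surface of genus $g$, and replace the single region by a regular right-angled $(8g-4)$-gon. This gives a filling geodesic multi-curve with $2g-1$ double points.

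In both cases the lines cross at right angles, so no three cross pairwise. Crossing depends only on endpoints. So in any other hyperbolic metric the geodesic representatives again have only double points, and the same number of them. Theorem \ref{upper}, applied to any generic lift or to the canonical one, gives the upper bounds.
\end{proof}

By Dehn filling, the inequality of Theorem \ref{main} holds for every hyperbolic link that contains a filling taut sublink. Our argument does not reach arbitrary links, whose strands need not lie on walls. Nor does it give the exact value of $v$ for closed surfaces.

\begin{question}
Does every hyperbolic link in an orientable Seifert-fibered space over a hyperbolic $2$-orbifold $\OO$ have volume at least $2v_8|\chi(\OO)|$?
\end{question}

\end{document}
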